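\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\bd}{\boldsymbol{d}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newtheorem{Theorem}{Theorem}
\newtheorem*{NNTheorem}{Theorem}
\newtheorem*{NConjecture}{Nesting Conjecture}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\title{Optimal Uniform Bounds for Intersection Numbers\\ of $\psi$-Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We bound every intersection number
$\langle\psi_1^{d_1}\cdots\psi_n^{d_n}\rangle_{g,n}$ of positive genus from
below and from above by multiples of one explicit combinatorial expression.
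There is no restriction on $n$ or on the $d_i$. The two constants depend only
on $g$, both are attained, and their ratio is $1+\frac1{4g}+O(g^{-2})$. In
particular, we prove the nesting conjecture of Guo, Yang and Zagier in all
genera. The lower bound of Delecroix, Goujard, Zograf and Zorich is replaced by
a sharp one valid for all $d_1,\dots,d_n$. For positive $d_i$ we also find the
first correction to the large genus asymptotics, uniformly in $n$.
\end{abstract}

\section{Introduction}

Denote by $\Mbar_{g,n}$ the moduli space of stable complex curves of genus $g$
with $n$ labeled points, and by $\psi_i$ the first Chern class of the cotangent
line at the $i$-th point. Write $\Pi(m,n)$ for the set of $n$-tuples of
nonnegative integers with sum $m$; we call them partitions. For
$\bd\in\Pi(3g-3+n,n)$ put
\[
\langle\tau_{d_1}\cdots\tau_{d_n}\rangle_g
=\int_{\Mbar_{g,n}}\psi_1^{d_1}\cdots\psi_n^{d_n}.
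\]
By the Witten--Kontsevich theorem \cite{Witten,Kontsevich}, the series
\[
F(t_0,t_1,\dots)=\sum_{g,n}\frac1{n!}\sum_{\bd\in\Pi(3g-3+n,n)}
\langle\tau_{d_1}\cdots\tau_{d_n}\rangle_g\,t_{d_1}\cdots t_{d_n}
\]
is the logarithm of a tau function of the KdV hierarchy. The resulting
recursions compute any given intersection number. Our subject is the size of
these numbers when $g$, $n$ and $\bd$ are all arbitrary.

We refer to $g$ as the genus of $\bd$, denote by $p_j=p_j(\bd)$ the number of
entries equal to $j$, and set
\[
X=X(\bd)=2g-2+n=\frac13\sum_{i=1}^n(2d_i+1),\qquad Y=Y(\bd)=X-p_1 .
\]
A partition is \emph{positive} if $p_0=0$, and \emph{primitive} if $p_0=p_1=0$.
The symbol $a^j$ inside a partition stands for $j$ entries equal to $a$.

Two normalizations will be used. The quantity $\epsilon(\bd)$ of V.~Delecroix,
\'E.~Goujard, P.~Zograf and A.~Zorich \cite{DGZZ} and the quantity $C(\bd)$ of
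J.~Guo, D.~Yang and D.~Zagier \cite{GYZ} are defined by
\[
\langle\tau_{d_1}\cdots\tau_{d_n}\rangle_g\prod_{i=1}^n(2d_i+1)!!
=\frac{(6g-5+2n)!!}{24^g\,g!}\,\big(1+\epsilon(\bd)\big)
=\frac{3^X(X-1)!}{4^g}\,C(\bd).
\]
We have $C(0,0,0)=\frac13$ and $C(1)=\frac16$. In terms of $C$ the two simplest
recursions read as follows.

\medskip\noindent\textbf{String equation:}
\begin{equation}\label{string}
C(0,\bd)=\sum_{j:\,d_j>0}\frac{2d_j+1}{3X(0,\bd)-3}\;C(d_1,\dots,d_j-1,\dots,d_n).
\end{equation}
\textbf{Dilaton equation:}
\begin{equation}\label{dilaton}
C(1,\bd)=C(\bd).
\end{equation}

Two values in each genus play a special role:
\[
m_g=C(3g-2)=\frac{3\,(6g-3)!!}{54^g\,g!\,(2g-2)!},\qquad M_g=C\big(2^{3g-3}\big),
\]
where $M_1=m_1=\frac16$ by convention. For $g\ge1$ the two normalizations are
related by
\begin{equation}\label{epsC}
1+\epsilon(\bd)=\Lambda(g,n)\,\frac{C(\bd)}{m_g},\qquad
\Lambda(g,n)=\prod_{j=1}^{n-1}\frac{6g-6+3j}{6g-3+2j}.
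\end{equation}

\begin{NConjecture}[{\cite[Conjecture~1]{GYZ}}]
Every positive partition $\bd$ of genus $g\ge2$ satisfies
\[
m_g\le C(\bd)\le M_g .
\]
\end{NConjecture}

The left inequality is proved in \cite{GYZ}. Here we prove the right one. Both
inequalities fail when zero entries are allowed. Theorem~\ref{th:main} below
shows that they hold for all partitions once $C(\bd)$ is divided by an explicit
factor $\sigma(\bd)$, which equals $1$ when $\bd$ is positive.

\medskip\noindent\textbf{Motivation.}
Masur--Veech volumes of principal strata of quadratic differentials are sums of
products of the numbers $\langle\tau_{d_1}\cdots\tau_{d_n}\rangle_g$, with $n$
growing along with the genus \cite{DGZZvol}. To find the asymptotics of such
sums one needs bounds valid for every $n$, see \cite{Aggarwal}. Uniform
two-sided bounds also enter recent work on Weil--Petersson volumes with an
arbitrary number of cusps \cite{WP}. It is natural to ask for the best bounds of
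this kind.

\subsection{State of the art}

The main theorem of \cite{DGZZ} says that if $0\le L<g$ and
$d_1+\dots+d_{n-2}\le L$, then
\begin{equation}\label{DGZZbound}
1+\epsilon(\bd)\ge\lambda(g,L)
=\Big(1-\frac2{6(g-L)-1}\Big)\prod_{i=0}^{L-1}\Big(1-\frac1{6(g-i)+1}\Big).
\end{equation}
A.~Aggarwal \cite{Aggarwal} proved that $\epsilon(\bd)\to0$ uniformly when
$g\to\infty$ and $n=o(\sqrt g)$, and that $1+\epsilon(\bd)\le(3/2)^{n-1}$
always. Another proof of the convergence, for $n=O(\log g)$, is due to J.~Guo
and D.~Yang \cite{GY}. For fixed $n$, an expansion to all orders in $1/g$ is
obtained in \cite{EGGGL}. The strongest estimates uniform in $n$ that we know of
are the following.

\begin{NNTheorem}[{\cite[Lemma~2, Theorems~1 and~2]{GYZ}}]
Let $\bd$ be a partition of genus $g\ge1$.
\begin{enumerate}
\item[\rm(a)] If $\bd$ is positive, then $C(\bd)\ge m_g$.
\item[\rm(b)] If $\bd$ is positive, then $C(\bd)=\frac1\pi+O(g^{-1})$.
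\item[\rm(c)] In general,
$C(\bd)=\frac1\pi\prod_{j=1}^{p_0}\big(1+\frac{2+j-p_0}{3Y-3j}\big)+O(g^{-1/2})$.
\end{enumerate}
The implied constants are absolute.
\end{NNTheorem}

The error in (c) is additive, so (c) gives only an upper bound when there are
many zeros and the product is small. The right inequality of the Nesting
Conjecture is checked numerically in \cite{GYZ} for $g\le13$. From the above
theorem we use (a), and we use (b) only to know that $M_g\to1/\pi$. This limit
also follows from the asymptotics of solutions of the first Painlev\'e equation
\cite{Kapaev}.

The analogous conjecture for the Br\'ezin--Gross--Witten numbers, posed in
\cite{GNYZ}, was proved by C.~Yang and X.~Zhang \cite{YZ}. They compute second
differences of the correlators from the two-point function at arbitrary times,
and show that these differences are negative. Our proof starts from a formula of
the same kind, due to M.~Bertola, B.~Dubrovin and D.~Yang \cite{BDY}. Concavity,
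however, is false for $\psi$-classes: one has $C(4,4)<C(3,5)=C(5,3)$, see
\cite{GYZ}. We prove instead that $C$ increases when an entry $s\ge3$ is
replaced by the pair $(2,s-1)$.

\section{Optimal uniform bounds}

We first define $\sigma(\bd)$ for partitions of genus $g\ge1$. If $\bd$ is
positive, put $\sigma(\bd)=1$. If $\bd=(0^p,d_1,\dots,d_q)$ up to order, with
$p\ge1$ and all $d_i\ge1$, put
\begin{equation}\label{sigma}
\sigma(\bd)=\sum_{\be}\frac{(p+z-1)!\,(X-p-z-1)!}{3^{p+z}\,(X-1)!}\;\nu\;
\prod_{i=1}^q\frac{(2d_i+1)!!}{(2e_i+1)!!\,(d_i-e_i)!}.
\end{equation}
Here $z=z(\be)$ is the number of zero entries of $\be=(e_1,\dots,e_q)$, and
$\nu=\nu(\be)=\sum_{i:\,e_i>0}(d_i-e_i)$. The sum runs over nonzero integer
vectors $\be$ with $0\le e_i\le d_i$ and $\sum_i(d_i-e_i)=p+z$. All its terms
are nonnegative, and no intersection number occurs in it.

\begin{Theorem}\label{th:main}
For all $g\ge1$, $n\ge1$ and $\bd\in\Pi(3g-3+n,n)$ one has
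\begin{equation}\label{main}
m_g\,\sigma(\bd)\le C(\bd)\le M_g\,\sigma(\bd).
\end{equation}
Equivalently,
\[
\Lambda(g,n)\,\sigma(\bd)\le1+\epsilon(\bd)\le
\frac{M_g}{m_g}\,\Lambda(g,n)\,\sigma(\bd).
\]
Both bounds are attained in every genus. For positive $\bd$, the upper bound is
attained if and only if all entries are at most $2$. In particular, the Nesting
Conjecture is true.
\end{Theorem}

\begin{Corollary}\label{cor:asymp}
For all $g\ge1$, $n\ge1$ and $\bd\in\Pi(3g-3+n,n)$ one has
\begin{equation}\label{explicit}
1-\frac1{2g}<\frac{\pi\,C(\bd)}{\sigma(\bd)}<1 .
\end{equation}
Moreover, for $g\ge2$,
\begin{equation}\label{gauss}
C(\bd)=\frac1\pi\exp\bigg(-\frac{p_0(p_0-5)}{6Y}
+O\Big(\frac{p_0^3}{Y^2}+\frac1g\Big)\bigg)
\end{equation}
with an absolute implied constant.
\end{Corollary}

\begin{proof}
Combine \eqref{main} with Lemmas~\ref{lm:extreme} and~\ref{lm:product} below.
\end{proof}

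Thus \eqref{explicit} is an asymptotic formula with small \emph{relative} error
for all partitions of large genus. The simpler formula \eqref{gauss} has this
property for every $n$, as long as $p_0=o(g^{2/3})$.

\begin{Corollary}\label{cor:sharp}
For every $g\ge1$,
\[
\min_{n\ge1}\ \min_{\bd\in\Pi(3g-3+n,n)}\big(1+\epsilon(\bd)\big)
=\Big(1-\frac1{6g+1}\Big)\Big(1-\frac2{6g-1}\Big).
\]
\end{Corollary}

\begin{proof}
The right-hand side is $\Lambda(g,3)=1+\epsilon(1,1,3g-2)$. The $j$-th factor of
$\Lambda(g,n)$ is less than $1$ for $j=1,2$ and at least $1$ for $j\ge3$. Hence
for positive $\bd$ we have $1+\epsilon(\bd)\ge\Lambda(g,n)\ge\Lambda(g,3)$.

For the other partitions use induction on the length. If $\bd$ has $n$ entries,
of which $q\ge1$ are nonzero, the string equation gives
\[
1+\epsilon(0,\bd)=\sum_{j:\,d_j>0}\frac{2d_j+1}{6g-3+2n}
\big(1+\epsilon(d_1,\dots,d_j-1,\dots,d_n)\big).
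\]
As observed in \cite{DGZZ}, the coefficients add up to
$1+\frac{q-1}{6g-3+2n}\ge1$.
\end{proof}

The constant in Corollary~\ref{cor:sharp} exceeds $\lambda(g,L)$ for all
$1\le L<g$. So the hypothesis $d_1+\dots+d_{n-2}\le L$ in \eqref{DGZZbound} can
be dropped altogether when $L\ge1$.

\begin{Remark}
Corollary~\ref{cor:sharp} needs only statement (a). The lower bound in
\eqref{main} follows from (a) and Lemma~\ref{lm:average}. That lemma and (b)
would give \eqref{explicit} with an unspecified error $O(1/g)$. The main new
point is the optimal upper bound in \eqref{main}.
\end{Remark}

The proof of Theorem~\ref{th:main} rests on four lemmas. The first concerns the
extreme values, the next two the string and dilaton equations, and the last one
the KdV hierarchy.

\begin{Lemma}\label{lm:extreme}
The sequences $m_g$ and $M_g$ strictly increase to $1/\pi$. One has
$\pi m_g>1-\frac1{2g}$ and $\pi m_g=1-\frac{17}{36g}+O(g^{-2})$. Also
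\begin{equation}\label{numbers}
m_2>0.243,\quad m_3>0.268,\quad m_4>0.2807,\quad M_2<0.2701,\quad M_3<0.2895 .
\end{equation}
\end{Lemma}

\begin{proof}
Stirling's formula gives $m_g\to1/\pi$. For $g\ge2$,
\[
1<\frac{m_g}{m_{g-1}}=1+\frac{34g-35}{36g(g-1)(2g-3)}
<1+\frac1{g(2g-3)}=\frac{(g-1)(2g-1)}{g(2g-3)} .
\]
Therefore $m_g$ increases, $\frac{2g}{2g-1}m_g$ decreases, and
$\log(m_g/m_{g-1})=\frac{17}{36g^2}+O(g^{-3})$. All claims about $m_g$ follow.

C.~Itzykson and J.-B.~Zuber \cite{IZ} derived from the first Painlev\'e equation
that, for $g\ge2$,
\[
\big\langle\tau_2^{3g-3}\big\rangle_g=\frac{(3g-3)!\;c_g}{24^g(5g-5)(5g-3)},\qquad
c_2=98,\qquad c_{g+1}=50g^2c_g+\frac12\sum_{h=2}^{g-1}c_hc_{g+1-h}.
\]
This gives $M_2=\frac{175}{648}>M_1$ and $M_3=\frac{546875}{1889568}$. Since
$c_{g+1}\ge50g^2c_g$, it also gives
\[
\frac{M_{g+1}}{M_g}\ge\frac{625g^2(3g-1)(3g-2)}{9(5g-1)(5g-2)(5g-4)(5g+2)}
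=\frac{25g^2}{25g^2-4}\cdot\frac{225g^2-225g+50}{225g^2-225g+36}>1 .
\]
The limit of $M_g$ is $1/\pi$ by (b).
\end{proof}

The reduction of all intersection numbers to primitive ones goes back to
\cite{IZ}. We need it in the following form.

\begin{Lemma}\label{lm:average}
On partitions of genus $g\ge1$ the function $\sigma$ is positive and satisfies
\eqref{string} and \eqref{dilaton}. The ratio $C(\bd)/\sigma(\bd)$ is a convex
combination of values of $C$ on positive partitions of genus $g$.
\end{Lemma}

\begin{proof}
Equation \eqref{string} preserves the genus and shortens the partition.
Iterating it until no zero is left, we write $C(\bd)$ as a linear combination,
with positive coefficients, of values of $C$ on positive partitions. Let
$\tilde\sigma(\bd)$ be the sum of the coefficients. Then $\tilde\sigma$ is
positive, satisfies \eqref{string}, and equals $1$ on positive partitions. We
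show that $\tilde\sigma=\sigma$.

Let $\bd=(0^p,d_1,\dots,d_q)$ as in \eqref{sigma}. Each step of the iteration
removes a zero and lowers a positive entry by one. An entry lowered to zero
joins the zeros waiting to be removed. Suppose that the process ends with $d_i$
lowered to $e_i$ for each $i$. Then it takes $N=p+z$ steps, and the product of
the coefficients along the way is
\[
\frac{(X-N-1)!}{3^N(X-1)!}\prod_{i=1}^q\frac{(2d_i+1)!!}{(2e_i+1)!!}.
\]
The order of the steps is recorded by a word with $a_i=d_i-e_i$ letters $i$. A
word is admissible if a zero is available before each step. It remains to prove
that the number of admissible words is $(N-1)!\,\nu/\prod_ia_i!$.

We use induction on $N\ge1$, allowing $p=0$. If $p=0$, there is no admissible
word, and $\nu=0$ because $N=z\le\sum_{e_i=0}a_i$. If $N=p=1$, there is one word
and $\nu=1$. Let $N\ge2$ and $p\ge1$. Deleting a first letter $i$ lowers $a_i$
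by one. It lowers $\nu$ by one if $e_i>0$, and leaves $\nu$ unchanged otherwise.
So the number of admissible words is
\[
\frac{(N-2)!}{\prod_ia_i!}\Big(\sum_ia_i\nu-\sum_{i:\,e_i>0}a_i\Big)
=\frac{(N-2)!}{\prod_ia_i!}\,(N-1)\,\nu ,
\]
as required.

Equation \eqref{dilaton} for $\sigma$ is trivial on positive partitions. For the
others use induction on the length. With $X=X(0,1,\bd)$, equation \eqref{string}
gives
\begin{align*}
(3X-3)\,\sigma(0,1,\bd)
&=3\sigma(0,\bd)+\sum_{j:\,d_j>0}(2d_j+1)\,\sigma(1,d_1,\dots,d_j-1,\dots,d_n)\\
&=3\sigma(0,\bd)+(3X-6)\,\sigma(0,\bd).\qedhere
\end{align*}
\end{proof}

\begin{Lemma}\label{lm:product}
Let $\bd$ be a partition of genus $g\ge1$ with $p=p_0(\bd)\ge1$.
\begin{enumerate}
\item[\rm(i)] If $p\le3$, then $1\le\sigma(\bd)\le\frac{6g-1}{6g-3}\cdot\frac{6g+1}{6g}$.
\item[\rm(ii)] For any $p$ one has $\log\sigma(\bd)=-\frac{p(p-5)}{6Y}+O(p^3/Y^2)$.
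\end{enumerate}
\end{Lemma}

\begin{proof}
Since $g\ge1$ and $p\ge1$, some entry is at least $2$. Hence $Y\ge2g-1+p$.
Delete all entries $1$ and then apply \eqref{string}, as in \cite{GYZ}. The
coefficients add up to $\frac{3Y-p}{3Y-3}$. Each resulting partition has $p-1$
zeros, and its value of $Y$ is smaller by $1$ or $2$. By induction,
$\sigma(\bd)$ is a convex combination of products
\[
\prod_{i=1}^p\Big(1-\frac{i-3}{3(Y_i-1)}\Big),\qquad\text{where}\quad
Y-2(p-i)\le Y_i\le Y,\quad Y_i\ge2g-1+i .
\]
This proves (i).

If $p\le Y/4$, the logarithm of the $i$-th factor is
$-\frac{i-3}{3Y}+O(p^2/Y^2)$, and summation over $i$ gives (ii). If $p>Y/4$,
note that every factor lies in $[\frac23,\frac53]$. Then $\log\sigma(\bd)$ and
$p(p-5)/Y$ are both $O(p)$, while $p<16p^3/Y^2$.
\end{proof}

We now turn to the key identity. Let $B(x,y)=\frac{(x-1)!\,(y-1)!}{(x+y-1)!}$ be
the beta function, and put
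\[
E(a,\be)=C(0,a,\be)+\tfrac23\,C(0,0,0,a-1,\be)-\tfrac23\,C(1,a-1,\be).
\]
If $(0,a,\be)$ has genus $h$, the three terms have genera $h$, $h-1$ and $h$. We
then say that $E(a,\be)$ has genus $h$. For a tuple $\bd=(d_1,\dots,d_k)$,
possibly empty, and $I\subset\{1,\dots,k\}$, write $\bd_I=(d_i)_{i\in I}$ and
$w(I)=\sum_{i\in I}(d_i-1)$.

\begin{Lemma}\label{lm:KdV}
Let $(s,d_1,\dots,d_k)$ be a primitive partition of genus $g$ with $s\ge3$. Then
\begin{equation}\label{PQ}
C(2,s-1,\bd)-C(s,\bd)=P-Q,
\end{equation}
where
\begin{align*}
P&=\sum_{\substack{h+h'=g\\ w(I)\le3h-3\\ w(J)\le3h'-2}}
B\big(2h+|I|,\,2h'+|J|\big)\,E\big(3h-1-w(I),\bd_I\big)\,C\big(0,3h'-1-w(J),\bd_J\big),\\
Q&=\sum_{\substack{h+h'=g-1\\ w(I)\le3h-1\\ w(J)\le3h'-1}}
B\big(2h+1+|I|,\,2h'+1+|J|\big)\,C\big(0,0,3h-w(I),\bd_I\big)\,C\big(0,0,3h'-w(J),\bd_J\big).
\end{align*}
Both sums run over integers $h,h'\ge1$ and ordered decompositions
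$I\sqcup J=\{1,\dots,k\}$. In each term the two factors after $B$ have genera
$h$ and $h'$.
\end{Lemma}

\begin{proof}
Put $\partial_a=(2a+1)!!\,\partial/\partial t_a$ and denote $\partial_0$ by a
prime. Let
\[
W_{a,b}=\partial_a\partial_bF,\qquad u=W_{0,0},\qquad R_0=1,\qquad
R_a=W_{0,a-1}\quad(a\ge1),\qquad R(x)=\sum_{a\ge0}R_ax^{-a}.
\]
Since $e^F$ is a KdV tau function, the two-point formula of \cite{BDY} holds
identically in $t_0,t_1,\dots$:
\begin{multline*}
(x-y)^2\sum_{a,b\ge0}\frac{W_{a,b}}{x^{a+1}y^{b+1}}
=\tfrac12R'(x)R'(y)-\tfrac12R''(x)R(y)-\tfrac12R(x)R''(y)\\
+(x+y-4u)R(x)R(y)-x-y .
\end{multline*}
For $a,b\ge1$ the coefficient of $x^{-a}y^{-b}$ gives
\begin{equation}\label{second}
W_{a+1,b-1}-2W_{a,b}+W_{a-1,b+1}
=\tfrac12R_a'R_b'-\mathcal E_aR_b-R_a\mathcal E_b,
\end{equation}
where $\mathcal E_a=\frac12R_a''+2uR_a-R_{a+1}$. The coefficient of $x^{-a}y^0$
gives $W_{1,a-1}=3R_{a+1}-\frac12R_a''-3uR_a$. Eliminating $uR_a$, we get
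\[
\mathcal E_a=R_{a+1}+\tfrac16R_a''-\tfrac23W_{1,a-1}.
\]
Sum \eqref{second} over $a+b=s+1$ with $a,b\ge2$. The left-hand side telescopes
to $-2(W_{2,s-1}-W_{1,s})$, so
\[
W_{2,s-1}-W_{1,s}
=\sum_{\substack{a+b=s+1\\ a,b\ge2}}\big(\mathcal E_aR_b-\tfrac14R_a'R_b'\big).
\]

Apply $\partial_{d_1}\cdots\partial_{d_k}$, set all $t_i=0$, and multiply by
$4^g/(3^X(X-1)!)$ with $X=2g+k$. By \eqref{dilaton} the left-hand side becomes
that of \eqref{PQ}. On the right, let $I$ and $J$ index the derivatives that
fall on the first and on the second factor.

A term coming from $\mathcal E_aR_b$ vanishes unless $a+1+w(I)=3h$ and
$b+w(J)=3h'$ for integers $h,h'$. In that case $h+h'=g$. The part coming from
$R_a''$ has genus $h-1$, so the normalization turns its coefficient $\frac16$
into $\frac23$. These terms make up $P$.

A term coming from $R_a'R_b'$ vanishes unless $a-1+w(I)=3h$ and
$b-1+w(J)=3h'$. In that case $h+h'=g-1$, so the normalization cancels the
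coefficient $\frac14$. These terms make up $Q$. In both sums the restrictions on
$w(I)$ and $w(J)$ say that $a,b\ge2$.
\end{proof}

\begin{Remark}
For $g=3$, $s=3$ and $\bd=(3,3)$, formula \eqref{PQ} reads
\[
C(2,2,3,3)-C(3,3,3)=\frac1{42}\cdot\frac7{18}\cdot\frac{7105}{23328}
-\frac2{140}\Big(\frac{35}{108}\Big)^2=\frac{3325}{2519424},
\]
in agreement with the table in \cite{GYZ}.
\end{Remark}

Every factor in $P$ and $Q$ has genus less than $g$, which allows an induction
on the genus. To sum over the decompositions we use the identity
\begin{equation}\label{beta}
\sum_{I\sqcup J=\{1,\dots,k\}}B\big(x+|I|,\,y+|J|\big)=B(x,y),
\end{equation}
obtained by iterating $B(x+1,y)+B(x,y+1)=B(x,y)$. We also use that, for fixed
$x+y$, the value $B(x,y)$ increases with $|x-y|$.

\begin{Proposition}[step of induction]\label{pr:step}
Let $g\ge2$ and suppose that \eqref{main} holds in genera $1,\dots,g-1$. Then
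every primitive partition $(s,\bd)$ of genus $g$ with $s\ge3$ satisfies
\[
C(2,s-1,\bd)>C(s,\bd).
\]
\end{Proposition}

\begin{proof}
We show that $P>Q$. Let $k$ be the length of $\bd=(d_1,\dots,d_k)$, let $p_2$
and $p_3$ be the multiplicities of $2$ and $3$ in $\bd$, and put $X=2g+k$. We
have
\begin{equation}\label{krange}
k+p_3\le w(\{1,\dots,k\})=3g-2-s\le3g-5,\qquad\text{hence}\quad X\le5g-5 .
\end{equation}

\emph{The factors.} The induction assumption and Lemma~\ref{lm:product}(i) give
the following for $1\le h<g$. A partition of genus $h$ with at most three zeros
has $C\ge m_h$. A partition of genus $h$ with two zeros has
\[
C\le\kappa_h:=M_h\cdot\frac{6h-1}{6h-3}\cdot\frac{6h+1}{6h}.
\]
Here $\kappa_1=\frac{35}{108}$. For $h\ge2$ we have $\kappa_h<0.364$: use
\eqref{numbers} for $h=2,3$, and $\kappa_h<\frac{575}{504\pi}$ for $h\ge4$.

Since $C(0,2)=\frac5{18}$, the only factor $E$ of genus $1$ in $P$ is
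$E(2)=\frac5{18}+\frac29-\frac19=\frac7{18}$. A factor $E$ of genus $h\ge2$ is
at least $m_h+\frac23(m_{h-1}-M_h)$. By Lemma~\ref{lm:extreme},
\begin{equation}\label{Ebound}
E>0.174\quad(h=2),\qquad E>0.237\quad(h=3),\qquad E>0.247\quad(h\ge4).
\end{equation}
So all terms of $P$ are positive. The term with $h=1$, $I=\varnothing$ is always
present, by \eqref{krange}. For $g=2$ the sum $Q$ is empty, and we are done.

From now on $g\ge3$. Put $\beta=B(2,X-2)=\frac1{(X-1)(X-2)}$ and
$r_j=B(j,X-j)/\beta$, so that
\[
r_3=\frac2{X-3},\qquad r_4=\frac6{(X-3)(X-4)},\qquad
r_5=\frac{24}{(X-3)(X-4)(X-5)}.
\]
Let $\chi=0$ if $s=3$, and $\chi=1$ if $s\ge4$.

\emph{The sum $P$.} The terms with $h=1$ or $h'=1$ are exactly the following:
\begin{itemize}
\item $h=1$, $I=\varnothing$, with weight $\beta$ and genus one factor $\frac7{18}$;
\item $h'=1$, $J=\varnothing$, present when $s\ge4$, with weight $\beta$ and
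genus one factor $C(0,2)=\frac5{18}$;
\item $h'=1$, $\bd_J=(2)$, occurring $p_2$ times, with weight $\beta r_3$ and
genus one factor $C(0,1,2)=\frac5{18}$.
\end{itemize}
Keeping only these terms, we obtain
\begin{equation}\label{Pbound}
P/\beta\ge A+A'(\chi+p_2r_3).
\end{equation}
Here $A=\frac7{18}m_{g-1}$, and $A'$ is $\frac5{18}$ times the bound
\eqref{Ebound} for $h=g-1$.

\emph{The terms of $Q$ with a factor of genus one.} Write $Q=Q_1+Q_2$, where
$Q_1$ collects the terms with $h=1$ or $h'=1$. If $h=1$, then $w(I)\le2$, and
the condition $w(J)\le3g-7$ means that $w(I)\ge5-s$. So $\bd_I$ is one of
$\varnothing$, $(2)$, $(3)$, $(2,2)$, and the first two do not occur when $s=3$.
The corresponding weights are $\beta r_3$, $\beta r_4$, $\beta r_4$,
$\beta r_5$. The terms with $h'=1$ are symmetric to these, and coincide with
them when $g=3$. Therefore
\[
\frac{Q_1}\beta\le\gamma\bigg(\ell+\binom{p_2}2r_5\bigg),\qquad
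\ell=\begin{cases}p_3r_4&\text{if }s=3,\\ r_3+kr_4&\text{if }s\ge4,\end{cases}
\]
where $\gamma=0.106>\kappa_1^2$ for $g=3$, and
$\gamma=0.236>2\kappa_1\kappa_{g-2}$ for $g\ge4$.

If $v\ge0$, $c>0$ and $v-c$ is an integer, then $(v-c)(v-c-1)\ge0$. This can be
rewritten as
\[
\frac v{(v+c)(v+c+1)}\le\frac1{4c+2}.
\]
Put $\alpha=\frac3{4g-7}$ and $\alpha'=\frac4{3g-5}$. Taking $(v,c)$ equal to
$(k,\,2g-4)$, to $\big(k+\frac{g-2}2,\,\frac{3(g-2)}2\big)$ and, when $k\ge1$,
to $(k-1,\,2g-4)$, we get respectively
\[
kr_4\le\alpha,\qquad r_3+kr_4\le\alpha',\qquad
\binom{p_2}2r_5=p_2r_3\cdot\frac{6(p_2-1)}{(X-4)(X-5)}\le\alpha\,p_2r_3 .
\]
Thus $\ell\le\alpha$ if $s=3$, $\ell\le\alpha'$ if $s\ge4$, and
\begin{equation}\label{Q1bound}
Q_1/\beta\le\gamma\ell+\gamma\alpha\,p_2r_3 .
\end{equation}

\emph{The remaining terms of $Q$.} We have $Q_2=0$ for $g\le4$. For $g\ge5$ the
index $h$ takes the $g-4$ values $2,\dots,g-3$. Since $0.364^2<0.1325$, identity
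\eqref{beta} gives
\begin{equation}\label{Q2bound}
Q_2\le0.1325\sum_{h=2}^{g-3}B(2h+1,\,2g-1-2h)\le0.1325\,(g-4)\,B(5,2g-5).
\end{equation}
By \eqref{krange}, $Q_2/\beta\le0.1325\,T_g$, where
\[
T_g=\frac{24(g-4)(5g-6)(5g-7)}{(2g-1)(2g-2)(2g-3)(2g-4)(2g-5)}.
\]
We have $T_5=\frac{342}{630}<0.543$ and $T_6=\frac{552}{1155}<0.48$. For $g\ge7$,
\[
(2g-4)(2g-5)-30(g-4)=4(g-5)(g-7)\ge0,
\]
so $T_g\le\frac{24}{30}\big(\frac52\big)^2\frac1{2g-3}\le\frac5{11}<0.48$.

\emph{Comparison.} By \eqref{krange}, $p_2r_3\le\frac{2k}{k+2g-3}\le\frac65$.
Hence \eqref{Pbound} and \eqref{Q1bound} give
\begin{equation}\label{final}
\frac{P-Q}\beta\ge A+\chi A'-\gamma\ell-\frac{Q_2}\beta-D,\qquad
D=\tfrac65\max(\gamma\alpha-A',\,0).
\end{equation}
The estimates obtained so far are collected in the following table.
\[
\begin{array}{r|cccc}
 & g=3 & g=4 & g=5 & g\ge6\\ \hline
A\ge & 0.094 & 0.104 & 0.109 & 0.109\\
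A'\ge & 0.048 & 0.065 & 0.068 & 0.068\\
\gamma\alpha\le & 0.064 & 0.079 & 0.055 & 0.042\\
\gamma\alpha'\le & 0.106 & 0.135 & 0.095 & 0.073\\
Q_2/\beta\le & 0 & 0 & 0.072 & 0.064\\
D\le & 0.020 & 0.017 & 0 & 0\\ \hline
\text{right side of \eqref{final} for }s\ge4\text{ is at least}
 & 0.016 & 0.017 & 0.010 & 0.040\\
\text{right side of \eqref{final} for }s=3\text{ is at least}
 & 0.010 & 0.008 & \text{see below} & 0.003
\end{array}
\]
Only the case $g=5$, $s=3$ is left. If $k\le7$, then $X\le17$, and
\eqref{Q2bound} gives $Q_2/\beta\le0.1325\cdot\frac{240}{630}<0.051$. The right
side of \eqref{final} is then at least $0.109-0.055-0.051>0$. If $k\ge8$, then
$X\ge18$, and $p_3\le2$ by \eqref{krange}. So
$\gamma\ell\le0.236\cdot\frac{12}{210}<0.014$, and the right side of
\eqref{final} is at least $0.109-0.014-0.072>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We use induction on $g$. By Lemma~\ref{lm:average}, it suffices in each genus to
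prove \eqref{main} for positive partitions. The positive partitions of genus $1$
are $(1^n)$, and $C(1^n)=\frac16$.

Let $g\ge2$. The lower bound is statement (a). For the upper bound, delete all
entries $1$, which does not change $C$. If some entry $s\ge3$ remains, replace
it by $(2,s-1)$. The genus is unchanged, and $C$ strictly increases by
Proposition~\ref{pr:step}. After at most $3g-4$ replacements we reach
$(2^{3g-3})$. Hence $C(\bd)\le M_g$, with equality exactly when no replacement
is needed.

The two bounds are attained at $(3g-2)$ and at $(2^{3g-3})$. The reformulation
in terms of $\epsilon$ follows from \eqref{epsC}.
\end{proof}

\section{Uniform first correction}

Lemma~\ref{lm:KdV} also locates $C(\bd)$ inside the interval $[m_g,M_g]$.
Expansions for a fixed number of points are known \cite{EGGGL,GYZ}. The new
feature of the next statement is that it is uniform in $n$, including the range
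where $p_2$ is proportional to $g$.

\begin{Theorem}\label{th:second}
For all positive partitions $\bd$ of genus $g\ge2$ one has
\[
\pi\,C(\bd)=1-\frac{17}{18\,Y}-\frac{5\,p_2}{18\,Y^2}+O\Big(\frac1{g^2}\Big)
\]
with an absolute implied constant.
\end{Theorem}

\begin{proof}
We may assume that $g\ge5$. By \eqref{dilaton} it suffices to treat primitive
partitions, for which $Y=X$ lies between $2g-1$ and $5g-5$. Put
$G=-\frac{17}{18X}-\frac{5p_2}{18X^2}$, viewed as a function of a primitive
partition.

We compare $(s,\bd)$ with $(2,s-1,\bd)$, using the notation of the proof of
Proposition~\ref{pr:step}. By \eqref{explicit} and Lemma~\ref{lm:product}(i),
all factors $C$ and $E$ in \eqref{PQ} are bounded, and those of genus $g-1$ are
equal to $\frac1\pi+O(g^{-1})$. By \eqref{Q1bound} and \eqref{Q2bound},
$Q=O(g^{-3})$. By \eqref{beta}, the terms of $P$ with $h,h'\ge2$ contribute
$O\big(g\,B(4,2g-4)\big)=O(g^{-3})$. The other terms of $P$ are those listed
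before \eqref{Pbound}. Hence
\[
\pi\big(C(2,s-1,\bd)-C(s,\bd)\big)
=\frac1{18X^2}\Big(7+5\chi+\frac{10\,p_2}X\Big)+O(g^{-3}).
\]
The partition $(2,s-1,\bd)$ has one more entry than $(s,\bd)$, and $2-\chi$ more
entries equal to $2$. So
\[
G(2,s-1,\bd)-G(s,\bd)
=\frac{17-5(2-\chi)}{18X^2}+\frac{10\,p_2}{18X^3}+O(g^{-3}),
\]
which is the same expression.

Thus one replacement changes $\pi C-G$ by $O(g^{-3})$. Every primitive partition
reaches $(2^{3g-3})$ in at most $3g-4$ replacements. Therefore the values of
$\pi C-G$ on any two primitive partitions of genus $g$ differ by $O(g^{-2})$. At
$(3g-2)$ this function equals $1+O(g^{-2})$, by Lemma~\ref{lm:extreme}.
\end{proof}

For $\bd=(2^{3g-3})$ Theorem~\ref{th:second} gives
$\pi M_g=1-\frac2{9g}+O(g^{-2})$, which agrees with the Painlev\'e~I expansion
recorded in \cite{GYZ}. The ratio of the two optimal constants in
Theorem~\ref{th:main} is therefore $M_g/m_g=1+\frac1{4g}+O(g^{-2})$.

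\end{document}
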